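# When does dormancy preserve diversity? The exact clustering–coexistence criterion for spatial populations with random seed-banks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatial Moran model with seed-banks of den Hollander and Nandan. For i.i.d. colony sizes with an arbitrary law, we give explicit integral tests that are necessary and sufficient for clustering. They cover every symmetric migration kernel and every kernel of finite variance. For an arbitrary deterministic environment we determine all equilibria and their domains of attraction. Finally, we show that bounded seed-banks can produce coexistence in two dimensions, which disproves a conjecture of den Hollander and Nandan.

## 1. Introduction

### 1.1 The model

Colony $x\in\mathbb Z^d$ holds $N_x\ge2$ active and $M_x\ge2$ dormant individuals, each of type $\heartsuit$ or $\spadesuit$. The migration kernel $a:\mathbb Z^d\to[0,\infty)$ is irreducible, with $a(0)>0$ and $|a|:=\sum_x a(x)<\infty$. Each active individual in colony $x$

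- adopts, at rate $a(y-x)$, the type of a uniformly chosen active individual of colony $y$;
- trades places, at rate $\lambda$, with a uniformly chosen dormant individual of colony $x$.

Let $Z_t$ record the numbers of active and dormant $\heartsuit$'s in all colonies. The system *clusters* if the two mono-type states are its only extremal equilibria. Otherwise it *coexists*. The *strength* of the seed-bank at $x$ is $\tau_x=M_x/N_x$.

### 1.2 Previous results

Without seed-banks, the classical criterion for clustering is recurrence of the symmetrised migration [7, 9].

Den Hollander and Nandan [2] constructed the model above and proved convergence from binomial product laws. They showed that clustering is equivalent to almost sure coalescence of two interacting dual particles. In [3, Theorem 2.13] (see also [11]) they proved that, for symmetric migration, clustering is equivalent to recurrence. They assumed $\sup_x\tau_x<\infty$, a non-clumping condition on $(N_x)$, and regularly varying return probabilities. Nandan [10] found the domains of attraction in the clustering regime, and the fixation probability in ergodic environments with bounded colony sizes.

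These papers leave the following questions open.

- **(A)** When does the system cluster if the strengths are unbounded or have infinite mean? This is Problem (A) of [3] and Problem (2) of [10].
- **(B)** What are the domains of attraction in the coexistence regime? This is Problem (B) of [3] and the remaining half of Problem (1) of [10].
- **(C)** Is the symmetry assumption redundant for bounded strengths? It is conjectured in [3], after Theorem 2.13, that it is.

The closest result on (A) concerns a different, spatially homogeneous model. Greven, den Hollander and Oomen [4] consider diffusions in which a lineage draws a fresh wake-up time, with tail $t^{-\gamma}$, each time it becomes dormant. For $\gamma<1$ and symmetric migration with regularly varying return probability $p_t$, their model clusters if and only if $\int^\infty t^{-(1-\gamma)/\gamma}p_t\,dt=\infty$. For simple random walk on $\mathbb Z$ the threshold is $\gamma=2/3$. They also observe that drift can change the dichotomy.

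In a random environment, both lineages return to the same large seed-banks, as in Bouchaud's trap model [5]. The renewal structure is lost, and we shall see that the threshold changes.

### 1.3 New results

Write $\mathbb P,\mathbb E$ for the law of the environment, and $\tau=\tau_0$. With $d\xi$ the normalised Lebesgue measure on the torus $[-\pi,\pi]^d$, put
$$
D(\xi)=\sum_x a(x)(1-e^{i\xi\cdot x}),\qquad D_0=\operatorname{Re}D,\qquad G(\sigma)=\int\frac{d\xi}{\sigma+D_0(\xi)} .
$$
Thus $G$ is the Green function of the symmetrised walk.

Call $a$ *sectorial* if $|\operatorname{Im}D|\le\kappa D_0$ for some $\kappa<\infty$. Every symmetric kernel is sectorial. So is every kernel with mean zero and finite variance, because then $|\operatorname{Im}D(\xi)|\le C|\xi|^2$ and $D_0(\xi)\asymp|\xi|^2$.

The environment enters through
$$
\psi(u)=\mathbb E\big[1-e^{-u(1+\tau)}\big],\qquad \chi(u)=\mathbb E\big[1\wedge u^2\tau^2\big].
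$$
The function $\psi$ is an increasing bijection from $[0,\infty)$ to $[0,1)$.

**Theorem 1.** *Let the pairs $(N_x,M_x)$ be i.i.d. with an arbitrary law, and let $a$ be sectorial. The system clusters for almost every environment if*
$$
\int_0^1\frac{G''(\sigma)}{G(\sigma)}\;\psi^{-1}\big(\sigma G(\sigma)\big)\,d\sigma=\infty . \tag{1}
$$
*Otherwise it coexists for almost every environment.*

No moment or regular variation assumption is made on the kernel or on the environment.

**Corollary.** *In the setting of Theorem 1:*

*(a) Transient symmetrised migration gives coexistence. If $\mathbb E\tau<\infty$, recurrent symmetrised migration gives clustering.*

*(b) If $D_0(\xi)\asymp|\xi|^\beta$ with $\beta\in(0,2]$, the system clusters if and only if $\int_0^1\psi(u)^{-\beta/d}\,du=\infty$.*

**Theorem 2.** *Let the pairs $(N_x,M_x)$ be i.i.d. with an arbitrary law, and let $a$ have finite variance and non-zero mean. The system clusters for almost every environment if*
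$$
\int_0^1\chi(u)^{-(3-d)/2}\,du=\infty . \tag{2}
$$
*Otherwise it coexists for almost every environment.*

For example, let $a$ have finite variance and let $\mathbb P(\tau>t)\asymp t^{-\alpha}$. Then the system clusters exactly in the following cases.

| migration | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| mean zero | $\alpha\ge1/2$ | $\alpha\ge1$ | never |
| non-zero mean | $\alpha\ge1$ | $\alpha\ge2$ | never |

The tests also decide the borderline cases. In the plane, with mean zero and $\mathbb P(\tau>t)\asymp t^{-1}(\log t)^{p}$, the system clusters if and only if $p\le0$. So an infinite mean does not suffice for coexistence, even in the critical dimension.

The next theorem answers (B). Let $\theta_t(z)$ be the expected frequency of $\heartsuit$ in the active population of colony $0$ at time $t$, given $Z_0=z$. It is the average of the initial frequencies against the transition kernel of a single lineage.

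**Theorem 3.** *Fix any environment and any kernel. Started from i.i.d. types with $\heartsuit$-density $\theta$, the system converges in law to an equilibrium $\nu_\theta$. Moreover:*

*(a) For every continuous $F$, $\ \sup_z\big|E_zF(Z_t)-\nu_{\theta_t(z)}(F)\big|\to0$ as $t\to\infty$.*

*(b) Every equilibrium is a mixture of the $\nu_\theta$. In the coexistence regime, the $\nu_\theta$, $\theta\in[0,1]$, are exactly the extremal equilibria.*

*(c) In the coexistence regime, the system started from $\mu$ converges in law if and only if the law of $\theta_t$ under $\mu$ converges to some $\rho$. The limit is then $\int\nu_\theta\,\rho(d\theta)$. In particular, $\mu$ is attracted to $\nu_\theta$ if and only if $\theta_t\to\theta$ in $\mu$-probability.*

The answer to (C) is negative.

**Theorem 4.** *Let $d=2$, $\lambda=1$, $a(0)=\frac12$, $a(e_1)=2$, $a(-e_1)=a(\pm e_2)=1$, and $a=0$ elsewhere. Let $N_x=2$ for all $x$. Let $M_x=2$ if $x_2\ge0$ and $M_x=4$ if $x_2<0$. Then the system coexists, although the symmetrised migration is recurrent.*

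We do not treat cluster growth or the finite-systems scheme, which form the third problem listed in [10].

### 1.4 Method

Theorem 3 follows the Holley–Liggett comparison with independent walks [7]. Astoquillca [1] adapted that comparison to voter models with stirring on regular graphs. Here it must work without any bound on the colony sizes.

The mass-transport argument of Hutchcroft and Peres [8], in the time-reversed form of Halberstam and Hutchcroft [6], then reduces clustering to the divergence of a collision integral.

The main work is to evaluate this integral. We express it through the resolvent of a random Schrödinger operator with a complex potential. In the sectorial case, we show that the $\ell^2$ norm of this resolvent is comparable to that of a free resolvent with a self-consistently chosen killing rate. No heat kernel estimates for the trapped walk are needed.

A change of time unit does not affect (1) or (2), so **we take $\lambda=1$**. Constants $c,C\in(0,\infty)$ depend only on $a$ and on the law of the environment.

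## 2. Lineages and equilibria

In this section the environment is arbitrary and fixed.

### 2.1 Graphical construction

Let $I$ consist of $N_x$ active and $M_x$ dormant *slots* for each colony $x$. Use independent Poisson clocks as follows. An active slot in $x$ copies each active slot in $y$ at rate $a(y-x)/N_y$. Each active–dormant pair of slots in $x$ swaps contents at rate $1/M_x$.

Tracing a slot backwards in time gives its *lineage*, a Markov chain on $I$ with semigroup $P_t$. It does not explode, because the total rate at an active slot is $|a|+1$ and a dormant lineage can only jump to an active slot.

Give each slot the initial type of its ancestor. This defines a Feller process $\eta_t\in\{0,1\}^I$, where $1=\heartsuit$. Its counts form $Z_t$. They solve the martingale problem of [2], so the two constructions agree under the growth conditions imposed there. We need no such conditions.

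For finite $A\subset I$, let $A_t$ be the set of slots occupied by the lineages started from $A$. Then
$$
E_\eta\prod_{u\in A}\eta_t(u)=E_A\prod_{u\in A_t}\eta(u). \tag{3}
$$
In particular, $\theta_t$ is the average of $P_t\eta(u)$ over the active slots $u$ of colony $0$.

The size $|A_t|$ decreases to a limit $|A_\infty|$. Hence $\nu_\theta$ exists, and it is invariant by the Feller property. At the level of slots it is given by
$$
\nu_\theta(\eta\equiv1\text{ on }A)=E_A\,\theta^{|A_\infty|}. \tag{4}
$$

A single lineage has the following description. Its colony, as a function of the time $r$ spent active, is a random walk $X_r$ with rates $a$. Dormant periods are inserted at the points of a rate-one Poisson process in $r$. A dormant period at $x$ lasts $\tau_x$ times an independent standard exponential variable. We write $T_r$ for the real time at which the active time reaches $r$.

We use Lévy's conditional Borel–Cantelli lemma, also in the following standard form.

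**(BC)** For a non-explosive Markov jump process and a bounded function $F\ge0$ of its transitions, the sum of $F$ over all jumps is almost surely finite exactly when its compensator is finite.

### 2.2 Two lemmas

**Lemma 1.** *For $u,u'\in I$ and $s\in\mathbb R$, $\ \|P_{t+s}(u,\cdot)-P_t(u',\cdot)\|_1\to0$ as $t\to\infty$.*

*Proof.* First let $u=u'$. Count self-copying as a jump, so that all active holding times are exponential with rate $|a|+1$. The sum $\Gamma_n$ of the first $n$ of them is independent of the jump chain and of the other holding times. Once the $n$-th active holding time has ended, the position at time $t$ is a function of those other data and of $t-\Gamma_n$. So the upper limit in question is at most twice the total variation distance between $\Gamma_n$ and $\Gamma_n+s$. This tends to $0$ as $n\to\infty$.

Now let $\pi^u_r$ be the law of the slot occupied at time $T_r$. The strong Markov property and the first case give $\|P_t(u,\cdot)-\pi_r^uP_t\|_1\to0$ for each $r$. It remains to show that $\|\pi^u_r-\pi^{u'}_r\|_1\to0$ as $r\to\infty$.

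Once $X$ has jumped, the slot is uniform among the active slots of colony $X_r$. Also $X_r=X_0+\sum_y y\,\Pi_y(r)$, with independent Poisson variables $\Pi_y(r)$ of mean $ra(y)$. The difference of the two starting colonies is a finite integer combination of points $y$ with $a(y)>0$. A fixed shift of a Poisson law with large mean changes it little in total variation. The claim follows. ∎

Two *independent* lineages $U,U'$ *meet* when they occupy the same slot. Let $h(u,u')$ be the probability that they ever meet, so $h(u,u)=1$. As $t\to\infty$, $Eh(U_t,U'_t)$ decreases to the probability $h_\infty(u,u')$ of meeting at arbitrarily large times.

Since $h_\infty=(P_t\otimes P_t)h_\infty$, Lemma 1 shows that $h_\infty$ is constant. By Lévy's zero–one law, $h_\infty\in\{0,1\}$.

Let $h(A)$ be the sum of $h(u,u')$ over unordered pairs of distinct points of $A$. Call a pair of lineages *mixed at $x$* if both are in colony $x$ and exactly one is active.

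**Lemma 2.** *Let $A\subset I$ be finite.*

*(i) $\big|E_A\prod_{u\in A_t}\eta(u)-\prod_{u\in A}P_t\eta(u)\big|\le h(A)$, and $P_A(|A_\infty|<|A|)\le h(A)$.*

*(ii) $E_Ah(A_t)\to0$ as $t\to\infty$.*

*Proof.* (i) Moves to unoccupied slots have the same rates for $A_t$ as for independent lineages. Each coalescence has the rate of the corresponding meeting. A swap between two occupied slots leaves the set $A_t$ unchanged. So the two systems can be coupled to agree until two independent lineages meet.

(ii) Each pair in $A_t$ comes from a pair in $A$, so we may assume $|A|=2$. Add *marks* to the process $A_t$, at rate $2/M_x$ while it is mixed at $x$. Call a mark or a coalescence a *contact*.

Up to its first contact, the pair evolves exactly like two independent lineages up to their first meeting. Hence $E_Ah(A_t)$ is the probability of a contact after time $t$. It suffices to show that there are almost surely finitely many marks.

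On the event that there are infinitely many, (BC) gives
$$
\int_0^\infty\sum_x M_x^{-1}\,\mathbf 1\{A_t\text{ is mixed at }x\}\,dt=\infty .
$$
A pair that is mixed at $x$ becomes an active pair at $x$ at rate $(N_x-1)/M_x$. Give this transition the weight $1/N_x$. Since $(N_x-1)/N_x\ge\frac12$, (BC) shows that the total weight is infinite.

After such a transition, the next event is a coalescence with probability at least $a(0)/((|a|+1)N_x)$. The conditional Borel–Cantelli lemma for the jump chain then gives infinitely many coalescences, which is impossible. ∎

### 2.3 Proof of Theorem 3

Apply (3), the Markov property at time $s$, and Lemma 2(i):
$$
\Big|E_\eta\prod_{u\in A}\eta_t(u)-E_A\prod_{u\in A_s}P_{t-s}\eta(u)\Big|\le E_Ah(A_s).
$$
By Lemma 1, $\sup_\eta|P_{t-s}\eta(u)-\theta_t(\eta)|\to0$ for each $u$. Therefore
$$
\limsup_{t\to\infty}\ \sup_\eta\Big|E_\eta\prod_{u\in A}\eta_t(u)-E_A\,\theta_t(\eta)^{|A_\infty|}\Big|\le E_Ah(A_s)+P_A(|A_s|\ne|A_\infty|).
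$$
The right side tends to $0$ as $s\to\infty$. The products $\prod_{u\in A}\eta(u)$ span a dense space of continuous functions, so (a) follows from (4).

Put $\mathcal M\rho=\int\nu_\theta\,\rho(d\theta)$. By (4), $\mathcal M$ is affine and continuous. Let $\mu_t$ be the law of $Z_t$, and $\rho_t$ the law of $\theta_t$, under an initial law $\mu$. Part (a) gives
$$
\mu_t-\mathcal M\rho_t\to0\quad\text{weakly}. \tag{5}
$$
By compactness, every equilibrium is of the form $\mathcal M\rho$.

Suppose $h_\infty=1$. Then $h\equiv1$ on pairs, and Lemma 2(ii) gives $|A_\infty|=1$ for non-empty $A$. Each $\nu_\theta$ is therefore a mixture of the mono-type states, and the system clusters.

Suppose $h_\infty=0$. Running $n$ independent lineages for a long time produces sets $A$ with $|A|=n$ and $h(A)$ arbitrarily small. By (4) and Lemma 2(i),
$$
\Big|\mathcal M\rho(\eta\equiv1\text{ on }A)-\int\theta^n\rho(d\theta)\Big|\le h(A).
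$$
So $\mathcal M\rho$ determines all moments of $\rho$. The same is true of its image on counts, because $\mathcal M\rho$ is exchangeable within each active and each dormant population.

Thus $\mathcal M$ is an affine homeomorphism from the probability measures on $[0,1]$ onto the equilibria. Hence the system coexists, (b) holds, and (c) follows from (5). ∎

We have also shown that **the system clusters if and only if $h_\infty=1$.**

## 3. The collision integral

Let $q_t(x,y)$ be the probability that a lineage started active in colony $x$ is active in colony $y$ at time $t$. Put
$$
K(x,y)=\int_0^\infty q_t(x,y)^2\,dt,\qquad \mathcal K=\sum_xK(0,x),\qquad \mathcal K^*=\sum_xK(x,0).
$$

**Proposition 3.** *(i) In any environment, $\mathcal K<\infty$ implies coexistence.*

*(ii) If the environment is stationary and ergodic and $\mathbb P(\mathcal K^*=\infty)>0$, then the system clusters almost surely.*

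*Proof.* (i) Start two independent lineages active in colony $0$. Then $\mathcal K$ is the expected time during which both are active in a common colony.

Suppose $h_\infty=1$. Then one lineage jumps onto the other infinitely often. A jump onto a dormant lineage occurs only from a pair that is mixed at some $x$, and has rate $1/M_x$. From the same state, the dormant lineage jumps onto the active one at the same rate.

By (BC), infinitely many of the meetings occur in active slots. Each of these lasts an exponential time of rate at most $2(|a|+1)$. Hence $\mathcal K=\infty$.

(ii) For two independent lineages, define
$$
L_t=\int_0^t\sum_xN_x^{-1}\,\mathbf 1\{\text{both are active in }x\text{ at time }s\}\,ds .
$$
Let $k(x)=Ee^{-L_\infty}$ when both start active in $x$. Pathwise, $\int_0^\infty e^{-(L_\infty-L_t)}dL_t\le1$. By the Markov property,
$$
\sum_xK(0,x)\,k(x)/N_x\le1 .
$$
Take expectations and shift the $x$-th term by $-x$. This gives $\mathbb E[\mathcal K^*k(0)/N_0]\le1$. So $k(0)=0$ with positive probability.

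In such an environment, $L_\infty=\infty$ almost surely. While both lineages are active in $x$, a copying event that leaves them in the same slot occurs at rate $2a(0)/N_x$. By (BC), $h_\infty=1$. The event $\{h_\infty=1\}$ is shift invariant, so it has probability one. ∎

### 3.1 The resolvent

Let $Hf(x)=\sum_ya(y-x)(f(x)-f(y))$. This is a bounded operator on $\ell^2(\mathbb Z^d)$ with symbol $D$. Its symmetric part $H_0$ has symbol $D_0$. For $\operatorname{Re}z\ge0$, put
$$
V_z(x)=z+\frac{z\tau_x}{1+z\tau_x}.
$$
By the description in §2.1, $E[e^{-zT_r}\mid X]=\exp(-\int_0^rV_z(X_s)\,ds)$. So for $\operatorname{Re}z>0$,
$$
g_z(x):=\int_0^\infty e^{-zt}q_t(0,x)\,dt=\int_0^\infty E_0\Big[e^{-\int_0^rV_z(X_s)ds};\,X_r=x\Big]dr=(H+V_z)^{-1}(0,x). \tag{6}
$$

Write $\|\cdot\|$ for the $\ell^2$ norm and the associated operator norm. Plancherel's theorem gives
$$
\mathcal K=\lim_{\varepsilon\downarrow0}\frac1\pi\int_0^\infty\|g_{\varepsilon+i\omega}\|^2\,d\omega , \tag{7}
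$$
and the limit is monotone. Hilbert's inequality $\iint\frac{q(t)q(r)}{t+r}\,dt\,dr\le\pi\int q^2$ gives
$$
\mathcal K\ge\frac1\pi\int_0^\infty\|g_s\|^2\,ds . \tag{8}
$$

Replacing $a$ by $a(-\,\cdot)$ transposes $H$, and so interchanges $\mathcal K$ and $\mathcal K^*$. The hypotheses of Theorems 1 and 2 are invariant under this replacement. By Proposition 3, each theorem therefore reduces to two claims:

- if its integral converges, then $\mathbb E\mathcal K<\infty$;
- if its integral diverges, then $\mathbb P(\mathcal K=\infty)>0$.

### 3.2 Two tools

**Lemma 4.** *Let $m$ be a $\sigma$-finite measure of infinite mass. Let $(E_s)$ be jointly measurable events with $\mathbb P(E_s)\ge c$ for all $s$. Then $\int\mathbf 1_{E_s}\,m(ds)=\infty$ with probability at least $c/2$.*

*Proof.* We use the elementary fact that
$$
0\le Y\le y\ \text{ and }\ \mathbb EY\ge cy\quad\Longrightarrow\quad\mathbb P(Y\ge cy/2)\ge c/2. \tag{9}
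$$
Apply it to the integral over a set of finite mass $y$, and let $y\to\infty$. ∎

Now let $X$ be any continuous-time random walk on $\mathbb Z^d$ started at $0$. Write $\ell_t(x)$ for its local times and $\mathcal R_t$ for the number of sites visited by time $t$. Put $G_X(\sigma)=\int_0^\infty e^{-\sigma t}P(X_t=0)\,dt$.

For an i.i.d. bounded potential $W\ge0$, let $\Lambda(\ell)=-\log\mathbb Ee^{-\ell W(0)}$. The averaged survival probability is
$$
S(t):=\mathbb E\,E\,e^{-\int_0^tW(X_r)dr}=Ee^{-J_t},\qquad J_t:=\sum_x\Lambda(\ell_t(x)).
$$
The function $\Lambda$ is non-decreasing and concave, with $\Lambda(0)=0$. So for every $\ell>0$,
$$
J_t\le\Lambda(\ell)\,(\mathcal R_t+t/\ell). \tag{10}
$$

**Lemma 5.** *There are absolute constants $c,C$ such that, for all $t,\sigma>0$,*
$$
S(t)\le Ce^{-c\sigma t}+\exp\Big(-c\,\frac{\Lambda(G_X(\sigma))}{\sigma G_X(\sigma)}\Big).
$$

*Proof.* Put $\ell=G_X(\sigma)$ and $R=1/(\sigma\ell)$. Let $\mathbf e$ be an independent exponential time of rate $\sigma$. Given that $x$ is visited before $\mathbf e$, the local time $\ell_{\mathbf e}(x)$ is exponential with mean $\ell$. The local times sum to $\mathbf e$. Hence $E\mathcal R_{\mathbf e}=R$ and $EJ_{\mathbf e}\ge R\Lambda(\ell)/e$.

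The strong Markov property at the first visit to each site gives $E\mathcal R_{\mathbf e}^2\le2R^2$. Also $E(\mathbf e/\ell)^2=2R^2$. By (10), $EJ_{\mathbf e}^2\le8R^2\Lambda(\ell)^2$. The Paley–Zygmund inequality now yields
$$
P\Big(J_{7/\sigma}\ge\frac{R\Lambda(\ell)}{2e}\Big)\ge\frac1{32e^2}-P(\mathbf e>7/\sigma)>0.003 .
$$

The interval $[0,t]$ contains $\lfloor\sigma t/7\rfloor$ disjoint intervals of length $7/\sigma$. The functionals $J$ computed on these intervals are i.i.d., and each is at most $J_t$. So $J_t\ge R\Lambda(\ell)/(2e)$ outside an event of probability at most $0.997^{\lfloor\sigma t/7\rfloor}$. ∎

## 4. Proof of Theorem 1

The only regularity of $G$ that we need holds automatically on $\mathbb Z^d$.

**Lemma 6.** *For $0<\sigma\le\varphi\le1$, $\ \sigma G(\sigma)\le C(\sigma/\varphi)^{1/2}\,\varphi G(\varphi)$.*

*Proof.* The function $\delta(\xi)=D_0(\xi)^{1/2}=\big(\frac12\sum_xa(x)|1-e^{i\xi\cdot x}|^2\big)^{1/2}$ is continuous, even and subadditive. Let $F(y)$ be the measure of $\{D_0\le y\}$, and let $m=\max D_0$.

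Take $0<y\le y'\le m$. The torus is connected. So for each integer $j\ge0$ with $(3j+1)\sqrt y\le\sqrt{y'}$ there is a point $\xi_j$ with $\delta(\xi_j)=3j\sqrt y$. There are at least $\frac14\sqrt{y'/y}$ such $j$. The sets $\{\xi:\delta(\xi-\xi_j)\le\sqrt y\}$ are disjoint, have measure $F(y)$, and lie in $\{D_0\le y'\}$. Thus $F(y)\le4\sqrt{y/y'}\,F(y')$.

Taking $y'=m$ shows that $F(y)\le4\sqrt{y/m}$, which is trivially true also for $y>m$. Hence, for all $y\le y'$,
$$
F(y)\le4\sqrt{y/y'}\,F(y')+4\sqrt{y/m}\;\mathbf 1\{y'>m\}.
$$
Insert $y=\sigma t$ and $y'=\varphi t$ in the identity $\sigma G(\sigma)=\int_0^\infty F(\sigma t)(1+t)^{-2}dt$. This gives
$$
\sigma G(\sigma)\le4(\sigma/\varphi)^{1/2}\,\varphi\,\big(G(\varphi)+2/m\big).
$$
Since $G(\varphi)\ge G(1)>0$, the lemma follows. ∎

### Step 1. The effective killing rate

For $\varphi\in(0,1]$, define $s=s(\varphi)$ by
$$
\psi\big(sG(\varphi)\big)=\varphi G(\varphi). \tag{11}
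$$
The function $\varphi G(\varphi)$ increases strictly from $0$ to $G(1)<1$, and $G$ decreases. So $s(\cdot)$ is a continuous increasing bijection from $(0,1]$ to $(0,s_1]$, where $s_1=s(1)$. Write $\varphi(s)$ for its inverse.

We have $|G'(\varphi)|=|G'(1)|+\int_\varphi^1G''$. By Fubini's theorem,
$$
\mathcal I:=\int_0^{s_1}|G'(\varphi(s))|\,ds=s_1|G'(1)|+\int_0^1s(\sigma)\,G''(\sigma)\,d\sigma .
$$
So (1) is equivalent to $\mathcal I=\infty$.

Let $\Lambda_s$ be the function $\Lambda$ of the potential $W=V_s$. We claim that, with $\varphi=\varphi(s)$,
$$
c\,\varphi G(\varphi)\le\Lambda_s(G(\varphi))\le C\,\varphi G(\varphi). \tag{12}
$$
To see this, note that
$$
\tfrac12\big(1\wedge s(1+\tau)\big)\le V_s(0)\le s(1+\tau).
$$
The right inequality and (11) give $\Lambda_s(G(\varphi))\le-\log(1-\varphi G(\varphi))\le\varphi G(\varphi)/(1-G(1))$. The left inequality gives $G(\varphi)V_s(0)\ge\frac12G(1)\big(1\wedge sG(\varphi)(1+\tau)\big)$. Therefore
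$$
\Lambda_s(G(\varphi))\ge\mathbb E\big[1-e^{-G(\varphi)V_s(0)}\big]\ge c\,\psi(sG(\varphi))=c\,\varphi G(\varphi).
$$

### Step 2. From complex to real potentials

For $s>0$, put
$$
\Phi(s)=\mathbb E\,(H_0+V_s)^{-2}(0,0).
$$
By the Feynman–Kac formula, $\Phi$ is non-increasing, and $\Phi(s)\le|G'(s)|\le s^{-2}$. We show that
$$
\mathbb E\mathcal K\le C\int_0^\infty\Phi(s)\,ds. \tag{13}
$$

Let $z=\varepsilon+i\omega$ with $\varepsilon,\omega>0$. Both summands of $V_z(x)$ lie in the first quadrant, and their moduli add up to at least $V_{|z|}(x)$. Fix $\gamma\in(0,\pi/4]$ with $\gamma+\arctan\kappa<\pi/2$. Then
$$
\operatorname{Re}(e^{-i\gamma}V_z)\ge(\sin\gamma)\,V_{|z|},\qquad\operatorname{Re}(e^{-i\gamma}D)\ge cD_0 .
$$
With $B=H_0+V_{|z|}$, it follows that $\operatorname{Re}\big(e^{-i\gamma}(H+V_z)\big)\ge cB$ as operators. Hence $B^{-1/2}(H+V_z)B^{-1/2}$ has an inverse $\Xi$ with $\|\Xi\|\le1/c$, and
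$$
(H+V_z)^{-1}=B^{-1/2}\,\Xi\,B^{-1/2}.
$$

For uniformly bounded random operators $R$ that depend on the environment in a shift-covariant way, put $\operatorname{tr}R=\mathbb ER(0,0)$. Stationarity gives $\operatorname{tr}(RR')=\operatorname{tr}(R'R)$. Consequently $\|R\|_2=(\operatorname{tr}RR^*)^{1/2}$ satisfies
$$
|\operatorname{tr}RR'|\le\|R\|_2\|R'\|_2,\qquad\|RR'\|_2\le\|R\|_2\|R'\|.
$$
Therefore
$$
\mathbb E\|g_z\|^2=\operatorname{tr}\big(B^{-1}\Xi\,B^{-1}\Xi^*\big)\le c^{-2}\operatorname{tr}B^{-2}=c^{-2}\Phi(|z|)\le c^{-2}\Phi(\omega).
$$
Together with (7), this proves (13).

### Step 3. Upper bound

Let $s\le s_1$ and $\varphi=\varphi(s)$. Let $S$ be the averaged survival probability of the symmetrised walk in the potential $V_s$.

For $t\ge1/\varphi$, apply Lemma 5 with $\sigma=(\varphi/t)^{1/2}\le\varphi$. Then $\sigma t=(\varphi t)^{1/2}$. By monotonicity, (12) and Lemma 6,
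$$
\frac{\Lambda_s(G(\sigma))}{\sigma G(\sigma)}\ge c\,\frac{\varphi G(\varphi)}{\sigma G(\sigma)}\ge c\,(\varphi t)^{1/4}.
$$
Hence $S(t)\le C\exp(-c(\varphi t)^{1/4})$.

Let $p_t=e^{-tH_0}(0,0)$. This is non-increasing in $t$ and dominates every entry of $e^{-t(H_0+V_s)}$. So $\mathbb E\,e^{-2t(H_0+V_s)}(0,0)\le p_tS(t)$, and
$$
\Phi(s)\le4\int_0^\infty t\,p_tS(t)\,dt\le4\int_0^{1/\varphi}t\,p_t\,dt+C\varphi^{-2}p_{1/\varphi}\le C\int_0^\infty t\,e^{-\varphi t}p_t\,dt=C|G'(\varphi)|.
$$
By (13), $\mathcal I<\infty$ implies $\mathbb E\mathcal K<\infty$.

### Step 4. Lower bound

Again let $s\le s_1$ and $\varphi=\varphi(s)$. Now let $X$ be the walk with rates $a$, and put $f(x)=\int_0^\infty e^{-\varphi t}P_0(X_t=x)\,dt$. Then $\|f\|_1=1/\varphi$. The sector condition gives
$$
f(0)=\int\frac{\varphi+D_0}{|\varphi+D|^2}\,d\xi\ge\frac{G(\varphi)}{1+\kappa^2},\qquad\|f\|^2=\int\frac{d\xi}{|\varphi+D|^2}\ge\frac{|G'(\varphi)|}{1+\kappa^2}.
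$$

Define
$$
Y=\int_0^\infty e^{-\varphi t}E_0\Big[f(X_t)\,e^{-\int_0^tV_s(X_r)dr}\Big]dt .
$$
Then $Y\le\|f\|^2$. By (6), also $Y\le\langle f,g_s\rangle\le\|f\|\,\|g_s\|$.

Let $Q$ be the probability measure $\|f\|^{-2}e^{-\varphi t}f(X_t)\,dt\,dP_0$ on pairs $(t,X)$. By Young's inequality,
$$
Q[t]=\frac{\langle f*f,f\rangle}{\|f\|^2}\le\frac1\varphi .
$$
The hitting time of $x$ has Laplace transform $f(x)/f(0)$ at $\varphi$. The strong Markov property therefore gives
$$
Q[\mathcal R_t]=\frac1{\|f\|^2}\sum_{x,y}\frac{f(x)}{f(0)}\,f(y-x)f(y)\le\frac1{\varphi f(0)} .
$$
By (10) with $\ell=G(\varphi)$, and by (12), we obtain $Q[J_t]\le C$. Jensen's inequality yields
$$
\mathbb EY=\|f\|^2\,Q[e^{-J_t}]\ge c\|f\|^2 .
$$

By (9),
$$
\mathbb P\big(\|g_s\|^2\ge c\,|G'(\varphi(s))|\big)\ge c\qquad\text{for all }s\le s_1 .
$$
If $\mathcal I=\infty$, Lemma 4 and (8) give $\mathbb P(\mathcal K=\infty)>0$. Theorem 1 is proved. ∎

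### Proof of the Corollary

(a) On $[0,G(1)]$ we have $\psi^{-1}(v)\le Cv$. If $\mathbb E\tau<\infty$, we also have $\psi^{-1}(v)\ge v/(1+\mathbb E\tau)$. Finally, $\int_0^\infty\sigma G''(\sigma)\,d\sigma=G(0+)$, and the part of this integral over $[1,\infty)$ is finite.

(b) If $\beta<d$, the symmetrised walk is transient. The stated integral then converges, because $\psi(u)\ge cu$ on $[0,1]$.

Let $\beta\ge d$. Near $0$ we have $G''(\sigma)\asymp\sigma^{d/\beta-3}$ and $\sigma G(\sigma)\asymp w(\sigma)$, where $w(\sigma)=\sigma^{d/\beta}$ if $\beta>d$ and $w(\sigma)=\sigma\log(1/\sigma)$ if $\beta=d$. Bound $\psi^{-1}(\sigma G(\sigma))$ between $\psi^{-1}(cw(\sigma))$ and $\psi^{-1}(Cw(\sigma))$. Substitute $v=cw(\sigma)$ and $v=Cw(\sigma)$ respectively. This shows that (1) is equivalent to
$$
\int_{0+}\psi^{-1}(v)\,v^{-1-\beta/d}\,dv=\infty .
$$
Now write $\psi^{-1}(v)=\int_0^\infty\mathbf 1\{\psi(u)<v\}\,du$ and apply Fubini's theorem. ∎

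**Remark.** Part (a) holds for every stationary ergodic environment. Step 2 uses only stationarity, and $\Phi\le|G'|$ settles the transient case. In Step 4, take $\varphi=s$ and apply Jensen's inequality to $\mathbb P\otimes Q$. This gives $\mathbb EY\ge e^{-1-\mathbb E\tau}\|f\|^2$, which settles the recurrent case.

## 5. Proof of Theorem 2

Let $X$ be the walk with rates $a$, and let $v=\sum_xx\,a(x)\ne0$. The walk is transient, so $G_X(0)<\infty$. Also $\sup_yP(X_t=y)\le\int e^{-tD_0}d\xi\le Ct^{-d/2}$. The function $\chi$ is continuous and non-decreasing, with $\chi(0)=0$ and $\chi(u)\ge cu^2$ on $[0,1]$.

### 5.1 Upper bound

Let $z=\varepsilon+i\omega$. Since $|V_z-z|\le1$, we have
$$
\|g_z\|\le2/\omega\qquad\text{for }\omega\ge\omega_0:=2(\|H\|+1). \tag{14}
$$

Let $0<\omega\le\omega_0$, and write $\chi=\chi(\omega)$. We have
$$
\operatorname{Re}V_z(x)\ge\frac{|z|^2\tau_x^2}{(1+|z|\tau_x)^2}\ge W(x):=\tfrac14\big(1\wedge\omega^2\tau_x^2\big).
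$$
For this potential and $\sigma\le1$, we have $\Lambda(G_X(\sigma))\ge\Lambda(G_X(1))\ge c\chi$ and $G_X(\sigma)\le C$. Apply Lemma 5 with $\sigma=(\chi/t)^{1/2}$ for $t\ge1$. This gives $S(t)\le Ce^{-c\sqrt{\chi t}}$, and the same bound is trivial for $t\le1$.

Let $X'$ be an independent copy of $X$. Take absolute values in (6) and square. Order the two time variables, and keep only the killing on the first half of the longer path. The Markov property gives
$$
\mathbb E\|g_z\|^2\le2\int_0^\infty S(t/2)\ \sup_y\int_0^tP\big(X_{t/2}-X'_r=y\big)\,dr\ dt . \tag{15}
$$

Let $t\ge1$ and $r\le t$. The variable $X_{t/2}-X'_r$ is a sum of two i.i.d. halves. Each half has variance at most $Ct$ and atoms of size at most $Ct^{-d/2}$. If the sum equals $y$, one of the halves deviates from its mean by at least $\frac12|y-(t/2-r)v|$. By Chebyshev's inequality,
$$
P\big(X_{t/2}-X'_r=y\big)\le Ct^{-d/2}\Big(1\wedge\frac t{|y-(t/2-r)v|^2}\Big).
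$$
The integral of the right side over $r$ is at most $Ct^{(1-d)/2}$.

Hence (15) is at most $C\chi^{-(3-d)/2}$ if $d\le2$, and at most $C(1+\log(1/\chi))$ if $d\ge3$. The latter bound is integrable in $\omega$ near $0$. By (7) and (14), $\mathbb E\mathcal K<\infty$ whenever the integral in (2) converges.

### 5.2 Lower bound

Assume (2). Then $d\le2$. Put $\epsilon_0=1/(4+8|a|)$. For large $n$, choose $b=b_n$ with $\chi(1/b)=\epsilon_0/n$. Then $b_n\uparrow\infty$ and $b_n\ge c\sqrt n$.

Let $\bar\tau_x=\tau_x\mathbf 1\{\tau_x\le b\}$ and $m=1+\mathbb E\bar\tau_0$. Then
$$
\mathbb P(\tau>b)\le\epsilon_0/n,\qquad\mathbb E\bar\tau_0^2\le\epsilon_0b^2/n,\qquad m\sqrt n\le Cb .
$$

Fix $r\in[n,2n]$, and average over both the environment and the lineage. Since $E\mathcal R_r\le1+2|a|n$, the walk visits a site with $\tau_x>b$ before active time $r$ with probability at most $\frac14$. If it does not, then $T_r$ equals
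$$
\bar T_r=r+\sum_x\bar\tau_x\Gamma_x ,
$$
where $\Gamma_x$ is the sum of the standard exponential variables used at $x$ up to active time $r$.

Given $X$, the $\Gamma_x$ are independent of each other and of the environment. They have mean $\ell_r(x)$ and second moment $\ell_r(x)^2+2\ell_r(x)$. Hence $E[\bar T_r\mid X]=mr$. Since $E\sum_x\ell_r(x)^2\le2rG_X(0)$,
$$
\operatorname{Var}\bar T_r\le\mathbb E\bar\tau_0^2\,\big(2rG_X(0)+2r\big)\le Cb^2 .
$$

By Chebyshev's inequality there is a constant $C_1$ such that, with probability at least $\frac12$, the point $(X_r,T_r)$ lies in the space-time tube
$$
\mathcal T_n=\bigcup_{r'\in[n,2n]}\big\{(x,t):\ |x-vr'|\le C_1\sqrt n,\ \ |t-mr'|\le C_1b\big\}.
$$
Cut $[n,2n]$ into intervals of length at most $\sqrt n$, and use $m\sqrt n\le Cb$. This shows that $\mathcal T_n$ has volume at most $Cn^{(d+1)/2}b$, for counting measure times Lebesgue measure.

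For a fixed environment, put $Y_n=\int_n^{2n}P\big((X_r,T_r)\in\mathcal T_n\big)\,dr$. Then $Y_n\le n$ and $\mathbb EY_n\ge n/2$. By (9), $\mathbb P(Y_n\ge n/4)\ge\frac14$.

Moreover $Y_n\le\int_{\mathcal T_n}q_t(0,x)$, because the right side is the expected active time spent in the tube. On the event $\{Y_n\ge n/4\}$, the Cauchy–Schwarz inequality gives
$$
\int_{\mathcal T_n}q_t(0,x)^2\ \ge\ c\,\frac{n^{(3-d)/2}}{b_n}\ \ge\ c\int_{1/b_{4n}}^{1/b_n}\chi(u)^{-(3-d)/2}\,du .
$$
The last step uses $\chi\ge\epsilon_0/(4n)$ on the range of integration.

For $n=4^k$ with $k$ large, the tubes are disjoint, because $v\neq0$. By (2), the right sides have an infinite sum over $k$. Lemma 4 gives $\mathbb P(\mathcal K=\infty)>0$. ∎

## 6. Proof of Theorem 4

Lineages drift at different speeds in the two half-planes, and this shear separates them. We make this precise by showing that $\mathcal K<\infty$. Proposition 3(i) then gives coexistence.

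The walk is transient, so each function $t\mapsto q_t(0,x)$ is integrable. Formula (6) remains valid for $z=i\omega\ne0$, since $\operatorname{Re}V_{i\omega}$ is then bounded away from $0$. For $\xi\in[-\pi,\pi]$ and $y\in\mathbb Z$, put $\hat g(y)=\sum_{x_1}e^{i\xi x_1}g_{i\omega}(x_1,y)$. By Plancherel's theorem, $\mathcal K$ is a constant multiple of
$$
\int_{\mathbb R}\int_{-\pi}^{\pi}\|\hat g\|^2\,d\xi\,d\omega .
$$

By (6), $\hat g$ is the $\ell^2$ solution of
$$
(2+\zeta_y)\,\hat g(y)-\hat g(y+1)-\hat g(y-1)=\mathbf 1\{y=0\}.
$$
Here $\zeta_y=\zeta_+$ for $y\ge0$ and $\zeta_y=\zeta_-$ for $y<0$, where
$$
\zeta_\pm=3(1-\cos\xi)-i\sin\xi+i\omega+\frac{i\omega\tau_\pm}{1+i\omega\tau_\pm},\qquad\tau_+=1,\quad\tau_-=2 .
$$

We have $\operatorname{Re}\zeta_\pm\ge3(1-\cos\xi)+\omega^2/(1+\omega^2)$. So $\|\hat g\|$ is bounded outside any neighbourhood of $(\xi,\omega)=(0,0)$. As in (14), it is $O(1/|\omega|)$ for large $|\omega|$. It remains to prove integrability near the origin.

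Let $\rho_\pm$ be the root of $\rho+\rho^{-1}=2+\zeta_\pm$ with $|\rho_\pm|<1$. The solution is
$$
\hat g(y)=\hat g(0)\rho_+^{\,y}\ \ (y\ge0),\qquad\hat g(y)=\hat g(0)\rho_-^{\,|y|}\ \ (y\le0),\qquad\hat g(0)=\frac1{\rho_+^{-1}-\rho_-}.
$$
Near the origin, $\rho_\pm=1-\sqrt{\zeta_\pm}+O(|\zeta_\pm|)$ and $\operatorname{Re}\sqrt{\zeta_\pm}\ge(|\zeta_\pm|/2)^{1/2}$. Therefore
$$
\|\hat g\|^2\le C\,\frac{|\zeta_+|^{-1/2}+|\zeta_-|^{-1/2}}{|\zeta_+|+|\zeta_-|}\le C\,|\zeta_+\zeta_-|^{-3/4}\le C\,|\operatorname{Im}\zeta_+|^{-3/4}\,|\operatorname{Im}\zeta_-|^{-3/4}.
$$

The map $(\xi,\omega)\mapsto(\operatorname{Im}\zeta_+,\operatorname{Im}\zeta_-)$ has linear part $(2\omega-\xi,\ 3\omega-\xi)$ at the origin. It is therefore a local diffeomorphism. In these coordinates the last bound is integrable. Hence $\mathcal K<\infty$. ∎
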